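\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.2cm]{geometry}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}

\begin{document}

\title[Stability and asymptotics of autoresonant modes]
{A short proof of the stability and asymptotics of autoresonant modes under combined excitation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
{\small
\begin{quote}
\noindent{\bf Abstract.}
We give short proofs of Sultanov's theorems on the asymptotic stability of autoresonant modes and on the complete asymptotics of the captured solutions. One explicit rescaling makes the model Hamiltonian, with an energy whose time derivative is integrable. Stability follows in a few lines, without constructing a strict Lyapunov function. One further canonical transformation both produces and justifies the two-parameter asymptotics. A missing term in one coefficient of the original statement is restored.
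\end{quote}
}

\section*{Introduction}

A nonlinear oscillator can lock onto a weak drive of slowly varying frequency and thereby reach a large amplitude. This effect is called autoresonance~\cite{FF01,K08}. For a purely external drive, the growing solutions were constructed and justified by Kalyakin~\cite{K03,K03j}, who also developed averaging and Lyapunov function techniques for such problems~\cite{K09,K15}. Sultanov~\cite{S18} treated external and parametric drives together. His main results are a condition for asymptotic stability \cite[Theorem 3]{S18} and a complete expansion for a two-parameter family of solutions \cite[Theorem 4]{S18}.

In~\cite{S18} the equations are centred at a particular solution and split into Hamiltonian and non-Hamiltonian parts. Stability is obtained from a Lyapunov function with two correction terms. The expansion requires energy--angle variables, a further change to the Lyapunov function as a coordinate, two averaging recursions and an external justification theorem. The later paper~\cite{S19} keeps the three-term Lyapunov function for the present case and adds time-dependent rescalings for degenerate cases. The dissipative model~\cite{S21} is also studied by Lyapunov functions.

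Here both results are proved directly. We use the square of the amplitude as a variable and build the expected rate of decay into the coordinates, so that only boundedness has to be proved. The rate is read off from \cite[Theorem 4]{S18}, and the tools are classical. The Hamiltonian description and adiabatic invariance are familiar in autoresonance~\cite{FF01,KM01,NVA13}, the rescaling is that of Liouville and Green, and the normal form is that of Poincar\'e, von Zeipel and Birkhoff (see~\cite{AKN06}). We also use the standard observation that uniform attraction implies stability. Our contribution is to combine these so that the constructions listed above are not needed. No result of~\cite{S18} is used.

Section~\ref{sec1} describes the model, and section~\ref{sec2} introduces the rescaling. The stability theorem is proved in section~\ref{sec3} and the complete asymptotics in section~\ref{sec4}.

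\section{Problem statement}
\label{sec1}

The amplitude $\rho>0$ and the phase mismatch $\psi$ obey
\begin{gather}
\label{MS}
\begin{split}
\frac{d\rho}{d\tau}+\mu(\tau)\rho\sin(2\psi+\nu)&=\sin\psi,\\
\rho\Big[\frac{d\psi}{d\tau}-\rho^2+\lambda\tau+\mu(\tau)\cos(2\psi+\nu)\Big]&=\cos\psi.
\end{split}
\end{gather}
Here $\nu\in[0,\pi)$, and $\mu$ is a smooth function with the asymptotic expansion
\[
\mu(\tau)\sim\tau^{-1/2}\sum_{k=0}^\infty\mu_k\tau^{-k},\qquad \tau\to\infty.
\]
We do not assume that this expansion can be differentiated. The solutions in question grow like $\sqrt{\lambda\tau}$, so $\lambda>0$.

We write $\OO(\tau^{-\infty})$ for a function which, with all its derivatives in the phase variables, is $\OO(\tau^{-n})$ for every $n$, uniformly on bounded sets of these variables. Beyond basic calculus and ODE theory we need only Borel's lemma: \emph{for any smooth functions $f_0,f_1,\dots$ on $\mathbb R^n$ there is a smooth function $f(z,\eps)$ on $\mathbb R^n\times\mathbb R$ whose Taylor series at $\eps=0$ is $\sum f_k(z)\eps^k$} (\cite[Theorem 1.2.6]{H90} and a partition of unity). In particular,
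\begin{gather}
\label{mu}
\mu(\tau)=\tau^{-1/2}m(\tau^{-1})+\OO(\tau^{-\infty}),\qquad m\in C^\infty(\mathbb R),\quad m(0)=\mu_0.
\end{gather}

\section{Particular autoresonant solutions}
\label{sec2}

The particular solutions considered in~\cite{S18} have the form
\begin{gather}
\label{part}
\rho_\ast(\tau)\sim\sqrt{\lambda\tau}+\sum_{k=1}^\infty\rho^\ast_k\tau^{-k/2},\qquad
\psi_\ast(\tau)\sim\psi_0+\sum_{k=1}^\infty\psi^\ast_k\tau^{-k/2},
\end{gather}
where the coefficients are constant and $\psi_0$ is a zero of
\[
\PP(\psi)=\delta\sin(2\psi+\nu)-\sin\psi,\qquad \delta=\mu_0\sqrt\lambda.
\]
Let $\PP',\PP'',\PP'''$ denote the derivatives at $\psi_0$, and suppose that $\PP'>0$. The existence of a solution~\eqref{part} will come out as a by-product in section~\ref{sec4}. Put
\[
\omega_0=(\PP')^{1/2}(4\lambda)^{-1/4},\qquad \omega=2\omega_0\sqrt\lambda,
\qquad\text{so that}\qquad \omega^2=2\sqrt\lambda\,\PP',\quad \omega\omega_0=\PP'.
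\]
We describe the solutions near~\eqref{part} by the variables $(x,y)$ defined by
\begin{gather}
\label{scale}
\rho^2=\lambda\tau+\omega\eps^{-1}x,\qquad \psi=\psi_0+\eps y,\qquad \eps=\tau^{-1/8}.
\end{gather}

\begin{Lem}
\label{L}
In the variables~\eqref{scale}, system~\eqref{MS} reads
\begin{gather}
\label{ham}
\frac{dx}{d\tau}=-\omega\eps^{-2}\partial_yh+\OO(\tau^{-\infty}),\qquad
\frac{dy}{d\tau}=\omega\eps^{-2}\partial_xh+\OO(\tau^{-\infty}),
\end{gather}
where $h(x,y,\eps)$ is smooth in a neighbourhood of $\mathbb R^2\times\{0\}$ and
\begin{gather}
\label{hexp}
h=\frac{x^2+y^2}{2}+\eps\alpha y^3+\eps^2\beta y^4+\OO(\eps^3),\qquad
\alpha=\frac{\PP''}{6\PP'},\quad \beta=\frac{\PP'''}{24\PP'}.
\end{gather}
All Taylor coefficients of $h$ in $\eps$ are polynomials, and $h(-x,-y,-\eps)=h(x,y,\eps)$.
\end{Lem}

\begin{proof}
For $I=\rho^2$, system~\eqref{MS} is exactly $dI/d\tau=-\partial_\psi H$, $d\psi/d\tau=\partial_IH$, with
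\[
H=\tfrac12(I-\lambda\tau)^2+2\sqrt I\cos\psi-\mu I\cos(2\psi+\nu).
\]
Differentiating $x=\eps(I-\lambda\tau)/\omega$ and $y=(\psi-\psi_0)/\eps$, we get
\[
\frac{dx}{d\tau}=-\frac{\partial_yH+\lambda\eps}{\omega}-\frac{x}{8\tau},\qquad
\frac{dy}{d\tau}=\frac{\partial_xH}{\omega}+\frac{y}{8\tau}.
\]
This system has the Hamiltonian $(H+\lambda\eps y)/\omega+\eps^8xy/8$. Insert~\eqref{mu} and drop a term depending on $\tau$ alone. The result is~\eqref{ham} with
\begin{gather*}
h=\frac{x^2}{2}+\frac{E-E_0}{\omega^2\eps^2}+\frac{\lambda\eps^3y}{\omega^2}+\frac{\eps^{10}xy}{8\omega},\\
E=2\sqrt{\lambda+\omega\eps^7x}\,\cos(\psi_0+\eps y)-m(\eps^8)(\lambda+\omega\eps^7x)\cos(2\psi_0+2\eps y+\nu),
\end{gather*}
where the constant $E_0$ is the value of $E$ at $\eps=0$. Now $E$ is a smooth function of $\eps^7x$, $\eps y$ and $\eps^8$, and
\[
E-E_0=2\sqrt\lambda\int_0^{\eps y}\PP(\psi_0+s)\,ds+\OO(\eps^7).
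\]
Since $\PP(\psi_0)=0$ and $\omega^2=2\sqrt\lambda\,\PP'$, all the assertions follow by Taylor's formula.
\end{proof}

\section{Stability analysis}
\label{sec3}

The next statement is \cite[Theorem 3]{S18}, with the remainders $o(\tau^{-1/4})$ and $o(1)$ given there replaced by sharper ones.

\begin{Th}
\label{T1}
If $\PP'>0$, a solution $\rho_\ast,\psi_\ast$ of the form~\eqref{part} is asymptotically stable, even with respect to the distance $D=\tau^{1/4}|\rho-\rho_\ast|+|\psi-\psi_\ast|$. There are $\tau_0,d_0>0$ such that the solutions starting at time $\tau_0$ within distance $d_0$ of $(\rho_\ast(\tau_0),\psi_\ast(\tau_0))$ satisfy
\begin{gather}
\label{est}
\rho(\tau)=\sqrt{\lambda\tau}+\OO(\tau^{-3/8}),\qquad \psi(\tau)=\psi_0+\OO(\tau^{-1/8}),\qquad \tau\ge\tau_0,
\end{gather}
uniformly in the initial data.
\end{Th}

\begin{proof}
Let $z=(x,y)$. In the derivative of $h$ along~\eqref{ham} the Hamiltonian terms cancel. Hence, for $|z|\le2$ and large $\tau$,
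\[
\frac{dh}{d\tau}=-\frac18\tau^{-9/8}\partial_\eps h+\OO(\tau^{-\infty})=\OO(\tau^{-9/8}),
\qquad 2h=|z|^2+\OO(\tau^{-1/8}).
\]
By integration, as long as a solution stays in this disc,
\[
|z(\tau)|^2\le|z(\tau_0)|^2+C\tau_0^{-1/8},\qquad \tau\ge\tau_0,
\]
where $C$ depends neither on the solution nor on the large number $\tau_0$. By~\eqref{part}, the particular solution has $z_\ast(\tau)\to0$. Fix $\tau_0$ so large that $C\tau_0^{-1/8}<1$ and $|z_\ast(\tau_0)|<1$.

The condition $|z(\tau_0)|<1$ defines a neighbourhood of $(\rho_\ast(\tau_0),\psi_\ast(\tau_0))$. A solution starting there never reaches the circle $|z|=2$, so it exists for all $\tau\ge\tau_0$. Since $|\rho-\sqrt{\lambda\tau}|\le|\rho^2-\lambda\tau|/\sqrt{\lambda\tau}$, the bound $|z|<2$ gives~\eqref{est}.

The particular solution is one of these solutions. Therefore $D\le C_1\tau^{-1/8}$, with one constant $C_1$ for the whole neighbourhood. This proves attraction. For Lyapunov stability, take $\sigma>0$ and choose $T>\tau_0$ with $C_1T^{-1/8}<\sigma$. Then $D<\sigma$ on $[T,\infty)$. By continuous dependence on initial data, $D<\sigma$ on $[\tau_0,T]$ as well, once the initial deviation is small enough. Continuous dependence also transfers both properties to any other initial time.
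\end{proof}

Borel's lemma is inessential for this theorem. The choice $m(s)=\mu_0+\mu_1s$ leaves errors $\OO(\tau^{-3/2})$ in~\eqref{ham}, and the proof is unchanged.

For completeness, the instability for $\PP'=-b<0$ \cite[Theorem 2]{S18} follows by Chetaev's argument. Put $r=\rho-\rho_\ast$ and $p=\psi-\psi_\ast$. For $(r,p)$ in a small fixed disc and large $\tau$, the mean value theorem applied to~\eqref{MS} gives
\[
\frac{dr}{d\tau}=Ap+\OO(\tau^{-1/2})r,\qquad \frac{dp}{d\tau}=Br+\OO(\tau^{-1/2})p,
\]
with functions $A,B\ge b/2$. Thus $d(rp)/d\tau\ge b(r^2+p^2)/4\ge b\,rp/2$, and every solution starting with $rp>0$ leaves the disc.

\section{Asymptotic analysis}
\label{sec4}

We now prove \cite[Theorem 4]{S18}, with the value of $c_{-4}$ corrected. We also show that the family contains all the solutions found in Theorem~\ref{T1}.

\begin{Th}
\label{T2}
If $\PP'>0$, then for all $a,\varphi\in\mathbb R$ system~\eqref{MS} has a solution, defined for large $\tau$, such that
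\begin{gather}
\label{gen}
\rho\sim\sqrt{\lambda\tau}+\tau^{-1/4}\sum_{k=1}^\infty\rho_k(S;a)\tau^{-k/8},\qquad
\psi\sim\psi_0+\sum_{k=1}^\infty\psi_k(S;a)\tau^{-k/8},\\
\label{phase}
S(\tau)\sim\varphi+\frac{8\omega_0\sqrt\lambda}{5}\tau^{5/4}+\sum_{k=1}^4c_{-k}(a)\tau^{k/4}+c_{-6}(a)\log\tau+\sum_{k=1}^\infty c_k(a)\tau^{-k/4}.
\end{gather}
The coefficients $\rho_k,\psi_k$ are $2\pi$-periodic in $S$, the $c_k(a)$ are constants, and
\begin{gather}
\label{coef}
\rho_1=a\omega_0\cos S,\qquad \psi_1=a\sin S,\qquad
c_{-4}=\frac{a^2}{16\omega_0}\Big(\PP'''-\frac{5(\PP'')^2}{3\PP'}\Big).
\end{gather}
Every solution satisfying~\eqref{est} belongs to this family.
\end{Th}

\begin{proof}
1. {\bf Normal form}. We look for a canonical change $(x,y)\mapsto(X,Y)$,
\begin{gather}
\label{can}
x=X+\partial_yW(X,y,\eps),\qquad Y=y+\partial_XW(X,y,\eps),
\end{gather}
after which the Hamiltonian depends only on $j=X^2+Y^2$ and $\eps$. The identity
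\[
x\,dy-X\,dY+\partial_\tau W\,d\tau=d(Xy+W-XY)
\]
shows that such a change adds $\partial_\tau W=-\eps^9\partial_\eps W/8$ to the Hamiltonian $\omega\eps^{-2}h$. So we need
\begin{gather}
\label{HJ}
h(X+\partial_yW,y,\eps)-\frac{\eps^{11}}{8\omega}\partial_\eps W=N\big(X^2+(y+\partial_XW)^2,\eps\big).
\end{gather}
Substitute the formal series $W=\sum_{k\ge1}\eps^kW_k(X,y)$ and $N=j/2+\sum_{k\ge1}\eps^kN_k(j)$. At order $\eps^k$ we obtain
\begin{gather}
\label{hom}
(X\partial_y-y\partial_X)W_k+g_k(X,y)=N_k(X^2+y^2),
\end{gather}
where $g_k$ is a real polynomial determined by the previous steps. Write $g_k=\sum\gamma_{ln}\zeta^l\bar\zeta^n$ with $\zeta=X+iy$. The operator in~\eqref{hom} multiplies $\zeta^l\bar\zeta^n$ by $i(l-n)$, so~\eqref{hom} is solved by the real polynomials
\[
N_k(j)=\sum_n\gamma_{nn}j^n,\qquad W_k=\sum_{l\ne n}\frac{i\gamma_{ln}}{l-n}\zeta^l\bar\zeta^n.
\]
Thus $N_k$ is the mean of $g_k$ over circles. Since $h(-x,-y,-\eps)=h(x,y,\eps)$, induction shows that $g_k$ and $W_k$ have the parity of $k$. Hence $N_k=0$ for odd $k$.

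By Borel's lemma, take smooth real functions $W$ and $N$ with these Taylor series. Then \eqref{HJ} holds up to $\OO(\tau^{-\infty})$. Put $w=X+iY$. On any fixed disc and for small $\eps$, the implicit function theorem turns~\eqref{can} into a diffeomorphism $(x,y)=Z(w,\eps)$, which is smooth in $\eps$ and is the identity at $\eps=0$. System~\eqref{ham} becomes
\begin{gather}
\label{NF}
\frac{dw}{d\tau}=i\,\partial_\tau\Phi(|w|^2,\tau)\,w+R(w,\tau),\qquad
\Phi(j,\tau)=2\omega\int_1^\tau t^{1/4}\partial_jN(j,t^{-1/8})\,dt,
\end{gather}
with $R=\OO(\tau^{-\infty})$.

2. {\bf Integration}. Remove the rotation by setting $u=we^{-i\Phi(|w|^2,\tau)}$, that is, $w=ue^{i\Phi(|u|^2,\tau)}$. As $\Phi$ is real, $d|w|^2/d\tau=2\operatorname{Re}(\bar wR)$, and so
\[
\frac{du}{d\tau}=e^{-i\Phi}\big(R-2iw\,\partial_j\Phi\,\operatorname{Re}(\bar wR)\big)=:G(u,\tau).
\]
All $j$-derivatives of $\Phi$ are $\OO(\tau^{5/4})$, whence $G=\OO(\tau^{-\infty})$. Every bounded solution therefore satisfies $u=u_\infty+\OO(\tau^{-\infty})$ for some $u_\infty\in\mathbb C$. This applies to all solutions obeying~\eqref{est}, because \eqref{est} says that $(x,y)$ is bounded. Conversely, each $u_\infty\in\mathbb C$ is the limit of exactly one solution. Indeed, for large $T$ the map
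\[
u(\cdot)\mapsto u_\infty-\int_\tau^\infty G(u(t),t)\,dt
\]
is a contraction of the ball $\sup|u-u_\infty|\le1$ in the space of bounded continuous functions on $[T,\infty)$. Writing $u_\infty=ae^{is_0}$, we conclude that
\[
w=ae^{iS}+\OO(\tau^{-\infty}),\qquad S=s_0+\Phi(a^2,\tau).
\]

3. {\bf Expansion}. By~\eqref{scale},
\[
\tau^{1/4}(\rho-\sqrt{\lambda\tau})=\frac{\omega\eps x}{\sqrt\lambda+\sqrt{\lambda+\omega\eps^7x}},\qquad \psi-\psi_0=\eps y.
\]
Insert $(x,y)=Z(ae^{iS},\eps)+\OO(\tau^{-\infty})$ and apply Taylor's formula in $\eps$, uniformly in $S$. This gives~\eqref{gen} with the stated $\rho_1$ and $\psi_1$. Since the odd coefficients $N_k$ vanish,
\[
\frac{dS}{d\tau}\sim\omega\tau^{1/4}+2\omega\sum_{n=1}^\infty N_{2n}'(a^2)\tau^{(1-n)/4}.
\]
Integration gives~\eqref{phase} with $c_{-4}=2\omega N_2'(a^2)$. The constant term is $s_0$ plus a function of $a$, so it takes any prescribed value $\varphi$.

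It remains to find $N_2$. By~\eqref{hexp}, $g_1=\alpha y^3$, so $W_1=\alpha(Xy^2+\frac23X^3)$ and
\[
g_2=\beta y^4+\tfrac12\big[(\partial_yW_1)^2-(\partial_XW_1)^2\big]=\beta y^4-\tfrac12\alpha^2(y^4+4X^4).
\]
Both $X^4$ and $y^4$ have mean $3j^2/8$ on the circle $X^2+y^2=j$. Hence $N_2=\frac38(\beta-\frac52\alpha^2)j^2$ and $c_{-4}=\frac32\omega(\beta-\frac52\alpha^2)a^2$. As $\omega\omega_0=\PP'$, this is~\eqref{coef}.
\end{proof}

{\bf The particular solution}. The member $a=0$ of the family has the form~\eqref{part}. Indeed, $w=0$ solves~\eqref{NF} up to $\OO(\tau^{-\infty})$, so the Taylor series of $Z(0,\eps)$ formally solves~\eqref{ham}:
\[
8\omega\,\partial_xh=-\eps^{11}\frac{dy}{d\eps},\qquad 8\omega\,\partial_yh=\eps^{11}\frac{dx}{d\eps}.
\]
Since $\nabla h=(x,y)+\OO(\eps)$, these equations determine a power series solution uniquely, even over $\mathbb C$. The substitution $\eps\mapsto i\eps$ fixes $\tau^{1/2}=\eps^{-4}$, so it takes a formal solution of~\eqref{MS} of the form~\eqref{scale} to another one. By uniqueness, the series for $\rho$ and $\psi$ contain only powers of $\eps^4=\tau^{-1/2}$, which is~\eqref{part}.

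\medskip
{\bf The coefficient $c_{-4}$}. The value printed in \cite[Theorem 4]{S18} is $a^2\PP'''/(16\omega_0)$. We have $\PP''=-3\sin\psi_0$, so for $a\ne0$ it agrees with~\eqref{coef} exactly when $\sin\psi_0=0$. For example, if $\nu=0$, $\delta=-1$ and $\psi_0=2\pi/3$, then $\PP'=3/2$ and $\PP'''=-9/2$, while the bracket in~\eqref{coef} equals $-12$. The additional term is the usual frequency shift due to the cubic part of a potential \cite[\S28]{LL76}.

The difference cannot be removed by another choice of parameters. A solution with expansions \eqref{gen}, \eqref{phase} and the stated $\rho_1,\psi_1$, with amplitude $\tilde a\ne0$ and phase $\tilde S$, satisfies~\eqref{est} and so belongs to our family. Then $\tilde ae^{i\tilde S}-ae^{iS}\to0$. It follows that $\tilde a^2=a^2$ and that $\tilde S-S$ is bounded, so the coefficients of $\tau$ coincide.

\section{Conclusion}

In the variables~\eqref{scale} the model is a harmonic oscillator with a Hamiltonian perturbation that depends smoothly on $\tau^{-1/8}$. This parameter has finite total variation, so the energy $h$ changes little over the whole half-line, which gives asymptotic stability. Normalizing the same function $h$ to all orders reduces the motion to a rotation with a rapidly decaying error, which gives the complete asymptotics. The bifurcation case $\PP'=0$, studied in~\cite{S19}, is not covered by this rescaling.

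\end{document}
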